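\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[One formula for the Legendrian Reeb foliation]
{One formula deforms the standard $S^3$ in $S^5$\\
through a Legendrian Reeb foliation\\
into an overtwisted sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mori's theorem that the standard $S^3\subset S^5$
can be deformed through contact submanifolds into a sphere carrying a Reeb
foliation with Legendrian leaves, and then into overtwisted contact
submanifolds. The whole deformation is given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}
A Reeb component is a foliated solid torus whose boundary is a leaf and whose
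other leaves are graphs over the open meridian disk, spiralling towards the
boundary. Two of them, placed on the two sides of the Clifford torus, form a
Reeb foliation of $S^3$.

The unit sphere $S^5\subset\C^3$ has the standard contact form
$$
\alpha=\beta|S^5,\qquad\text{where}\quad
\beta=\mathrm{Im}\sum_{j=1}^3\bar z_j\,dz_j=\sum_{j=1}^3|z_j|^2\,d\arg z_j .
$$
Let $M^3\subset S^5$ be an oriented submanifold and put $\lambda=\alpha|M^3$.
If $\lambda\wedge d\lambda$ is positive (resp.\ negative), then $M^3$
(resp.\ $-M^3$, the same manifold with the opposite orientation) is a contact
submanifold. If $\lambda\wedge d\lambda=0$ and $\lambda$ has no zeros, then
$\ker\lambda$ is tangent to a foliation with Legendrian leaves.
The following theorem puts all three cases into one family.

\begin{theorem}[Mori \cite{Mori}]\label{Main}
The sphere $S^5$ contains a smooth family of embedded oriented $3$-spheres
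$M^3_t$, $0\le t<3/2$, with the following properties.
\begin{enumerate}
\item[(1)] At $t=0$ it is the standard sphere $S^5\cap(\C^2\times\{0\})$.
\item[(2)] For $0\le t<1$, $M^3_t$ is a contact submanifold.
\item[(3)] $M^3_1$ carries a Reeb foliation whose leaves are injectively
immersed Legendrian submanifolds of $S^5$.
\item[(4)] For $1<t<3/2$, $-M^3_t$ is an overtwisted contact submanifold.
\end{enumerate}
\end{theorem}

Mori sweeps out $M^3_t$ by $2$-tori lying over a curve in the moment triangle.
He closes it up along two great circles by means of an infinitely tangent
reparametrization and a second local model, checks the contact condition
separately in that model, and detects overtwistedness by an open book and a
half-Lutz tube.

In this note we write down a smooth map from the whole of $S^3$, so that
nothing has to be closed up. One identity gives the sign of
$\lambda\wedge d\lambda$ at all points and for all $t$, and the leaves and an
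overtwisted disk can be read off from $\lambda$. The proof uses only calculus.
The torus symmetry, the choice of the compact leaf, and the use of
$\arg(z_1z_2z_3)$ as a parameter across that leaf are Mori's ideas.
What is new is the formula \eqref{map}. It also repairs a sign problem for
$t>1$ in the arXiv version of \cite{Mori} (see Remark~\ref{sign} in \S2).

\section{Proof and remarks}
\begin{proof}[Proof of Theorem~\ref{Main}]
For $(z,w)\in S^3\subset\C^2$ we write
$$
x=|z|^2,\quad y=|w|^2=1-x,\quad s=x-y,\quad
\theta_1=\arg z,\quad \theta_2=\arg w .
$$
Thus $(s,\theta_1,\theta_2)$ are coordinates off the Hopf link $L=\{zw=0\}$.
Let $h(s)=e^{-1/s}$ for $s>0$ and $h(s)=0$ for $s\le0$. For $0\le t<3/2$ put
$$
\delta=(1-t)^4,\qquad f=\delta+t\,h(s),\qquad g=\delta+t\,h(-s),
$$
and define
\begin{equation}\label{map}
F_t(z,w)=\Bigl(z\sqrt{f+ty},\ \ w\sqrt{g+tx},\ \ t\,\bar z\,\bar w\,e^{is}\Bigr)
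\in\C^3 .
\end{equation}
Both radicands are positive. For $t\ne1$ this is because $\delta>0$, and for
$t=1$ it is because $y=0$ forces $s=1$ and $x=0$ forces $s=-1$.
Hence $F_t$ has no zeros, and $\Phi_t=F_t/|F_t|\colon S^3\to S^5$ is smooth
jointly in $(t,z,w)$. We set $M^3_t=\Phi_t(S^3)$, oriented by $\Phi_t$.
Since $\Phi_0(z,w)=(z,w,0)$, property (1) holds.

\medskip
First we check that $\Phi_t=(Z_1,Z_2,Z_3)$ is an embedding for $t>0$ as well.
Off $L$ no $Z_j$ vanishes, and the coordinates are recovered from the image
point by
$$
\theta_1=\arg Z_1,\qquad \theta_2=\arg Z_2,\qquad s=\arg(Z_1Z_2Z_3)\in(-1,1).
$$
So $\Phi_t$ is an injective immersion there. On $L$ it agrees with $\Phi_0$
and has $Z_3=0$, so it is injective on all of $S^3$. Near the circle $\{w=0\}$
we have $(\arg Z_1,Z_2)=(\theta_1,Bw)$ with $B$ smooth and positive. In the
coordinates $(\theta_1,w)$ this map has Jacobian $B^2>0$ at $w=0$. The circle
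$\{z=0\}$ is symmetric, so $\Phi_t$ is an embedding.

\medskip
Next we compute the induced form. The pull-back $\Phi_t^*\alpha$ is the
positive multiple $|F_t|^{-2}\lambda_t$ of the smooth $1$-form
$$
\lambda_t=F_t^*\beta
=x(f+ty)\,d\theta_1+y(g+tx)\,d\theta_2+t^2xy\,(ds-d\theta_1-d\theta_2),
$$
so we may work with $\lambda_t$. Putting $\e=t(1-t)$, we have
\begin{equation}\label{form}
\lambda_t=a\,d\theta_1+b\,d\theta_2+t^2xy\,ds,\qquad
a=x(f+\e y),\quad b=y(g+\e x).
\end{equation}
We regard $a$, $b$, $f$, $g$ as functions of $x\in[0,1]$, and a prime denotes
$d/dx$. Off $L$ we get
$\lambda_t\wedge d\lambda_t=W\,dx\wedge d\theta_1\wedge d\theta_2$ with
$W=a'b-ab'$. At $t=0$ we have $a=x$, $b=y$ and $W=1$. Therefore, by continuity,
$$
\lambda_t\wedge d\lambda_t=W\,\lambda_0\wedge d\lambda_0
\qquad\text{on the whole of }S^3,
$$
and $\lambda_0\wedge d\lambda_0$ is the standard positive volume form up to a
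positive constant.

We claim that $W$ has the sign of $1-t$ on $[0,1]$. Since $b(x)=a(1-x)$, we
have $W(1-x)=W(x)$, and we may assume $x\ge1/2$. Then $g=\delta$, so that
$b=y(\delta+\e x)$ and $b'=-\delta+\e(y-x)$. Substituting $a=xf+\e xy$ gives
\begin{equation}\label{W}
\begin{aligned}
W&=f\,(b-xb')+xf'b+\e\{(y-x)b-xyb'\}\\
 &=f\,(\delta+\e x^2)+xyf'\,(\delta+\e x)+\e\delta y^2 .
\end{aligned}
\end{equation}
Here $f\ge\delta$ and $f'\ge0$. If $0\le t<1$, then $\delta>0$ and $\e\ge0$,
so $W>0$. If $t=1$, then $\delta=\e=0$, so $W=0$. If $1<t<3/2$, then
$0<\delta<(t-1)/8<-\e/4$, and hence
\begin{equation}\label{neg}
\delta+\e x\le\delta+\e x^2<0\qquad(1/2\le x\le1).
\end{equation}
In this case the first term in the last line of \eqref{W} is negative and the
other two are non-positive, so $W<0$. This proves the claim. It gives (2), and
shows that $-M^3_t$ is a contact submanifold for $1<t<3/2$.

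\medskip
Now let $t=1$. The integrable form \eqref{form} reads
$\lambda_1=xh(s)\,d\theta_1+yh(-s)\,d\theta_2+xy\,ds$, that is,
$$
\lambda_1=
\begin{cases}
x\,h(s)\;d\bigl(\theta_1-G(|w|^2)\bigr) & (s>0),\\
ds/4 & (s=0),\\
y\,h(-s)\;d\bigl(\theta_2+G(|z|^2)\bigr) & (s<0),
\end{cases}
\qquad\text{where}\quad G(\rho)=\int_0^\rho\frac{2v\,dv}{h(1-2v)} .
$$
In particular $\lambda_1$ has no zeros, and the Clifford torus $\{s=0\}$ is a
leaf. The function $G$ is smooth and increasing on $[0,1/2)$, and it tends to
$+\infty$ as $\rho\to1/2$. The other leaves are the graphs
$\theta_1=G(|w|^2)+\mathrm{const}$ over the disk $|w|^2<1/2$ and the graphs
$\theta_2=-G(|z|^2)+\mathrm{const}$ over the disk $|z|^2<1/2$. Thus both solid
tori $\{\pm s\ge0\}$ are Reeb components. The embedding $\Phi_1$ takes the
leaves to injectively immersed surfaces on which $\alpha$ vanishes.
This proves (3).

\medskip
Finally let $1<t<3/2$. We have $b(0)=\delta+t\,h(1)>0$, whereas $b<0$ on
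$[1/2,1)$ by \eqref{neg}. Let $x_0$ be the largest zero of $b$ in $(0,1/2)$,
and consider the embedded disk
$$
D=\bigl\{(\sqrt{1-|w|^2},\,w)\ :\ |w|^2\le1-x_0\bigr\}\subset S^3 .
$$
The form $\lambda_t|D=b\,d\theta_2+t^2xy\,ds$ vanishes only at the centre
$w=0$, and along $\partial D$ it is a non-zero multiple of $ds$. So
$\partial D$ is Legendrian, the contact planes are transverse to $D$ along
$\partial D$, and the characteristic foliation of $D$ has exactly one singular
point. That is, $D$ is an overtwisted disk (see \cite[\S4.5]{Geiges} for the
definition). This proves (4).
\end{proof}

The consequence that Mori draws from the theorem follows as in \cite{Mori}.

\begin{lemma}
For $1<t<3/2$, the oriented submanifold $-M^3_t$ is smoothly isotopic in $S^5$
to the standard $S^3$, but not through contact submanifolds.
\end{lemma}

\begin{proof}
The family itself joins $-M^3_t$ to $-M^3_0$. The map
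$(z_1,z_2,z_3)\mapsto(z_1,\bar z_2,\bar z_3)$ lies in the connected group
$SO(6)$ and takes $-M^3_0$ to $M^3_0$. An isotopy through contact submanifolds
would, by Gray stability, give an overtwisted disk in the standard contact
$S^3$. Bennequin \cite{Bennequin} proved that there is none.
\end{proof}

\begin{remark}\label{sign}
On the Clifford torus, \eqref{W} reduces to $W=\delta(\delta+\e/2)$. This
changes sign at $t=1$ because $\e$ does and $\delta$ is non-negative and of
higher order in $1-t$. A linear interpolation does not have this property.
In the arXiv version of \cite{Mori}, the coefficients of $d\theta_1$ and
$d\theta_2$ are $\varphi_t(u)$ and $\varphi_t(-u)$, where
$\varphi_t(u)=(1-t)(1+u)/2+t\varphi_1(u)$. The smooth function $\varphi_1$
vanishes for $u\le0$ and equals $(1+u)/2$ for $u\ge1/2$. The Wronskian of these
coefficients with respect to $u$ is $(1-t)^2/2$ at $u=0$ and $(1-t)/2$ for
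$u\ge1/2$. For $t>1$ it therefore vanishes in between, and those formulas need
a modification to give (4).
\end{remark}

\begin{remark}
Deformations of contact structures on closed $3$-manifolds into foliations
with Reeb components, with no ambient manifold involved, were constructed by
Mori \cite{Mori1} and Etnyre \cite{Etnyre}. Coefficients vanishing to
different orders in $1-t$ already appear in Mori's higher dimensional version
\cite{Mori2}. The contact germ around a submanifold with a Legendrian
foliation was studied by Huang \cite{Huang}. Etnyre and Furukawa \cite{EF}
used braided embeddings to realize every contact structure on $S^3$ by a
smoothly unknotted contact submanifold of the standard $S^5$, which extends the
existence of the overtwisted spheres in (4). None of these results is used in
the proof above.
\end{remark}

\end{document}
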